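\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{summary}{Summary of Main Results}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}

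\title[The conserved quantities of the cubic GP hierarchy]{Completeness and optimal regularity of the conserved quantities for the cubic Gross-Pitaevskii hierarchy on $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all conserved observables of the cubic Gross-Pitaevskii hierarchy on $\R$ that involve finitely many particles. They are the polynomials in the quantities found by Mendelson, Nahmod, Pavlovi\'c and Staffilani, together with the Galilean invariant if explicit time dependence is allowed. We also prove that the $n$-th quantity is conserved at the optimal regularity $(n-1)/2$, for weak solutions subject to no positivity, admissibility or growth condition. In the defocusing case, conserved observables of infinitely many particles are shown to be functions of the action variables.
\end{abstract}

\maketitle

\section{Introduction}

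When the number of bosons in a dilute gas tends to infinity, their correlations are described by an infinite linear system, the Gross-Pitaevskii (GP) hierarchy. In one dimension this system contains the cubic nonlinear Schr\"odinger equation (NLS), which is integrable. Mendelson, Nahmod, Pavlovi\'c and Staffilani \cite{MNPS} showed that smooth admissible solutions of the hierarchy inherit an infinite sequence of conservation laws from the NLS. Their theorem raises two questions. Which solutions obey these laws? Are there any other laws? We address both here.

The unknown is a sequence $\Gamma=(\gamma^{(k)})_{k\ge1}$ of kernels $\gamma^{(k)}(t,x;x')$, with $x,x'\in\R^k$. These are always \emph{bosonic}, that is, symmetric in $x$ and in $x'$ separately. The hierarchy reads
\begin{equation}\label{GP}
i\partial_t\gamma^{(k)}=-(\Delta_x-\Delta_{x'})\gamma^{(k)}+2\kappa B\gamma^{(k+1)},\qquad B=\sum_{j=1}^k(B_j^+-B_j^-),
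\end{equation}
where
\[
B_j^+\gamma^{(k+1)}(x;x')=\gamma^{(k+1)}(x,x_j;x',x_j),\qquad
B_j^-\gamma^{(k+1)}(x;x')=\gamma^{(k+1)}(x,x_j';x',x_j').
\]
It is defocusing for $\kappa=1$ and focusing for $\kappa=-1$. A factorized sequence $\gamma^{(k)}=(|\phi\ra\la\phi|)^{\otimes k}$ solves \eqref{GP} whenever
\begin{equation}\label{NLS}
i\phi_t+\phi_{xx}=2\kappa|\phi|^2\phi .
\end{equation}
With $D=-i\partial_x$, the classical integrals of \eqref{NLS} are \cite{ZS,FT}
\begin{equation}\label{In}
I_n(\phi)=\int\overline\phi\,w_n\,dx,\qquad w_1=\phi,\qquad w_{n+1}=Dw_n+\kappa\overline\phi\sum_{j=1}^{n-1}w_jw_{n-j}.
\end{equation}
Every phase-invariant polynomial functional $F(\phi)$ determines a functional $F[\Gamma]$, linear up to a constant, which equals $F(\phi)$ on factorized sequences. We call it an \emph{observable}. For instance,
\[
I_1[\Gamma]=\Tr\gamma^{(1)},\qquad I_2[\Gamma]=\Tr D\gamma^{(1)},\qquad I_3[\Gamma]=\Tr D^2\gamma^{(1)}+\kappa\Tr B_1^+\gamma^{(2)} .
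\]
Products of observables are always formed at the level of $\phi$, so that $(I_1^2)[\Gamma]=\Tr\gamma^{(2)}$. The following is an informal version of the theorems in \S\ref{sec:main}.

\begin{summary}
Let $\kappa=\pm1$.
\begin{enumerate}
\item Along any weak solution of \eqref{GP}, $I_n[\Gamma(t)]$ takes the same value at all times at which $\Gamma(t)$ has $(n-1)/2$ derivatives. This regularity is optimal.
\item Every conserved observable of finitely many particles is a polynomial in the $I_n$. Its kernels may be arbitrary tempered distributions. If they are allowed to depend on time, the only new generator is $G=\Tr\,(x-2tD)\gamma^{(1)}$.
\item Every bounded conserved observable of infinitely many particles is in involution with all the $I_n$. For $\kappa=1$ it is a function of the modulus of the reflection coefficient.
\end{enumerate}
\end{summary}

For (1) we approximate $I_n$ by finite differences of a truncated generating function. No uniqueness theorem for \eqref{GP} is needed. The generating function and the use of differences in the spectral parameter come from Killip-Vi\c san-Zhang \cite{KVZ}; see also Koch-Tataru \cite{KT}.

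For (2) we first read the conservation law from the highest particle number downwards, and find that every kernel is supported on permuted diagonals. We then read it from the lowest particle number upwards. The lowest term must be a differential symmetry of the free Schr\"odinger equation, and the next equation tells us which symmetries survive a collision of two particles. Looking for such an obstruction at the next order is an idea of Zakharov-Schulman \cite{ZSc}. The proof of (3) uses the logarithmic phase in the long-time asymptotics, which plays the role of the twist condition in Poincar\'e's argument on first integrals.

\subsection*{Organization of paper}
Earlier work and the notion of solution are discussed in \S\ref{sec:gp}. Observables are constructed in \S\ref{sec:obs}, and the theorems are stated in \S\ref{sec:main}. Parts (1), (2) and (3) are proved in \S\ref{sec:cons}, \S\ref{sec:class} and \S\ref{sec:inf}, respectively.

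\section{On the hierarchy and its solutions}\label{sec:gp}

\subsection{History of the conservation laws}
For derivations of the hierarchy from many-body dynamics we refer to Erd\H os-Schlein-Yau \cite{ESY} and, in one dimension, to Adami-Golse-Teta \cite{AGT}. Conservation of energy is due to Chen-Pavlovi\'c-Tzirakis \cite{CPT}, and Chen-Pavlovi\'c \cite{CP} treated its higher powers.

A sequence is \emph{admissible} if its members are nonnegative, have trace one, and satisfy $\gamma^{(k)}=\Tr_{k+1}\gamma^{(k+1)}$. The quantum de Finetti theorem then gives
\begin{equation}\label{deF}
\gamma^{(k)}=\int(|\phi\ra\la\phi|)^{\otimes k}\,d\mu(\phi)
\end{equation}
with a probability measure $\mu$ on the unit sphere of $L^2$. If the Sobolev norms of $\gamma^{(k)}$ grow at most exponentially in $k$, the uniqueness theorems of Chen-Hainzl-Pavlovi\'c-Seiringer \cite{CHPS}, Hong-Taliaferro-Xie \cite{HTX} and Ammari-Liard-Rouffort \cite{ALR} show that $\mu$ is transported by the NLS flow. This is the route taken in \cite{MNPS}. For admissible solutions with exponential bounds in every Sobolev norm, that paper constructs operators $\mathbf W_n^j$ such that $\Tr\mathbf W_n^j\gamma^{(k)}=\int I_n\,d\mu$ is conserved. In our notation this number is $I_n[\Gamma]$.

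Later, Mendelson, Nahmod, Pavlovi\'c, Rosenzweig and Staffilani \cite{MNPRS} defined these quantities for arbitrary sequences of Schwartz kernels and proved that they Poisson commute. This removes admissibility in the Schwartz class. Neither paper classifies the conserved quantities. The classical uniqueness results for conservation laws, such as that of Kruskal-Miura-Gardner-Zabusky \cite{KMGZ} for KdV, concern integrals of local densities. We do not know of an earlier classification without a locality assumption, even for \eqref{NLS}.

\subsection{Weak solutions}
Let $S_k=\prod_{j=1}^k\la D_j\ra$, and let $H_k^s=H^s(\R)^{\otimes k}$ have the norm $\|S_k^s\psi\|_{L^2}$. We write $\frh_k^s$ for the space of bosonic kernels with
\[
\|\gamma\|_{\frh_k^s}=\Tr|S_k^s\gamma S_k^s|<\infty .
\]
Schwartz kernels are dense in $\frh^s_k$. By the singular value decomposition, a linear estimate on $\frh_k^s$ need only be checked on kernels $\psi(x)\overline{\chi(x')}$, whose norm is $\|\psi\|_{H^s_k}\|\chi\|_{H^s_k}$.

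Given a partition of $\{1,\dots,k\}$ into blocks $b$, and $\tau>0$, we define the weight
\begin{equation}\label{rho}
\rho_\tau(x;x')=\exp\Bigl(-\tau\sum_b\operatorname{diam}\{x_i,x_i':i\in b\}\Bigr).
\end{equation}

\begin{lem}\label{lem:B}
Let $\sigma>1/4$. With constants independent of $\tau$,
\[
\int\rho_\tau|\gamma^{(k)}|\le C\tau^{-k}\|\gamma^{(k)}\|_{\frh_k^0},\qquad
\int\rho_\tau|B_j^\pm\gamma^{(k+1)}|\le C\tau^{\frac12-k}\|\gamma^{(k+1)}\|_{\frh_{k+1}^\sigma}.
\]
\end{lem}

\begin{proof}
The integral of $\rho_\tau$ over any $m$ of the unprimed variables is at most $C\tau^{-m}$, and likewise for the primed ones. Schur's test gives the first bound.

For the second it suffices to treat $B_j^+$ and $\gamma^{(k+1)}=|\psi\ra\la\chi|$. By the Cauchy-Schwarz inequality in frequency,
\[
\|\psi(x,x_j)\|_{L^2(\R^k)}^2\le C\|\psi\|_{H^\sigma_{k+1}}^2\sup_\eta\int\la\xi\ra^{-2\sigma}\la\eta-\xi\ra^{-2\sigma}d\xi\le C\|\psi\|^2_{H^\sigma_{k+1}}.
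\]
In $\int\rho_\tau|\psi(x,x_j)||\chi(x',x_j)|$, fix $x_j$ and apply Schur's test to the other $k-1$ unprimed variables and the $k$ primed ones. This produces the factor $\tau^{-(k-1)/2}\tau^{-k/2}$. Then apply Cauchy-Schwarz in $x_j$.
\end{proof}

In particular, $B$ extends continuously from $\frh^\sigma_{k+1}$ to $L^1_{\rm loc}$. We write $(K,\gamma)$ for the bilinear pairing of kernels.

\begin{defn}\label{def:weak}
We call $\Gamma$ a weak solution of the first $k_0$ equations on $[t_1,t_2]$ if, for some $\sigma>1/4$, we have $\gamma^{(k)}\in L^1([t_1,t_2];\frh_k^\sigma)$ for $k\le k_0+1$, and
\begin{equation}\label{weak}
\bigl(K,\gamma^{(k)}(t)-\gamma^{(k)}(t_1)\bigr)=\int_{t_1}^t\Bigl[\bigl(i(\Delta_x-\Delta_{x'})K,\gamma^{(k)}\bigr)-2i\kappa\bigl(K,B\gamma^{(k+1)}\bigr)\Bigr]dt'
\end{equation}
for all $k\le k_0$, $K\in C_c^\infty(\R^{2k})$ and $t\in[t_1,t_2]$. If this holds for every $k_0$, we call $\Gamma$ a weak solution.
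\end{defn}

The solutions considered in \cite{MNPS} and \cite{MNPRS} are weak solutions.

\begin{rmk}\label{rmk:quarter}
For general kernels the equation has no meaning at $\sigma=1/4$. Let $0\ne\widehat g\in C_c^\infty$, let $\chi$ be an even cutoff equal to $1$ near $0$, and put
\[
\widehat\psi_N(\xi_1,\xi_2)=(\log N)^{-1}\,\widehat g(\xi_1+\xi_2)\,\la\xi_1-\xi_2\ra^{-1}\chi\bigl((\xi_1-\xi_2)/N\bigr).
\]
Then $\psi_N\to0$ in $H_2^{1/4}$, while $\psi_N(x,x)\to cg(x)$ with $c\ne0$. Hence $B(|\psi_N\ra\la g\otimes g|)$ has a nonzero limit. For the special kernels \eqref{deF}, the equation still makes sense down to $\sigma=1/6$; see \cite{HTX}.
\end{rmk}

\section{Definition of the observables}\label{sec:obs}

\subsection{Polynomials and observables}
A \emph{polynomial} on $\cS=\cS(\R)$ is a finite sum of terms $(K,\phi^{\otimes a}\otimes\overline\phi{}^{\otimes b})$ with $K\in\cS'(\R^{a+b})$. Such a term has bidegree $(a,b)$, degree $a+b$ and \emph{charge} $a-b$. By polarization it has a unique kernel that is symmetric in each of the two groups of variables. Polynomials on $C_c^\infty(U)$, for $U\subset\R$ open, are defined in the same way with $K\in\mathcal D'(U^{a+b})$.

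An \emph{observable} is a polynomial of charge zero. We write it as $F=\sum_kF_k$, where the \emph{$k$-particle component} $F_k$ has bidegree $(k,k)$ and kernel $K_k$. For Schwartz kernels we set
\[
F[\Gamma]=F_0+\sum_{k\ge1}(K_k,\gamma^{(k)}).
\]
This does not depend on the choice of the $K_k$, since $\Gamma$ is bosonic. We call $F$ \emph{bounded on $\frh^s$} if each term extends continuously to $\frh_k^s$. An operator $A$ \emph{represents} $F_k$ if $F_k(\phi)=\la\phi^{\otimes k},A\phi^{\otimes k}\ra$, the inner product being antilinear in its first entry. If $A:H_k^s\to H_k^{-s}$ is bounded, then $F_k$ is bounded on $\frh^s$. Products of observables are represented by tensor products of operators.

Let $L_0$ and $L_1$ denote differentiation along the vector fields $X_0(\phi)=i\phi_{xx}$ and $X_1(\phi)=-2i\kappa|\phi|^2\phi$. Put $X=X_0+X_1$ and $L=L_0+L_1$. Then $L_0$ preserves the bidegree, $L_1$ raises it by $(1,1)$, and
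\begin{equation}\label{L01}
(L_0F_k)[\Gamma]=\bigl(K_k,i(\Delta_x-\Delta_{x'})\gamma^{(k)}\bigr),\qquad (L_1F_k)[\Gamma]=-2i\kappa\bigl(K_k,B\gamma^{(k+1)}\bigr).
\end{equation}
Equation \eqref{NLS} is globally well-posed in $\cS$ \cite{Ts}. Hence $F(t,\phi)$ is constant along all Schwartz solutions if and only if
\begin{equation}\label{cons}
\partial_tF+LF=0 .
\end{equation}
This holds for each $I_n$, and for $G(t,\phi)=\la\phi,(x-2tD)\phi\ra$. We denote the $\ell$-particle component of $I_n$ by $I_{n,\ell}$. It contains $n-2\ell+1$ derivatives and vanishes if $n<2\ell-1$. Moreover $I_{n,1}=\la\phi,D^{n-1}\phi\ra$.

\begin{lem}\label{lem:indep}
At each fixed time, $G,I_{1,1},I_{2,1},\dots$ are algebraically independent. So are $G,I_1,I_2,\dots$.
\end{lem}

\begin{proof}
A nonzero homogeneous polynomial of degree $k$ in the first family is represented by a nonzero symmetric tensor in the linearly independent operators $x-2tD,1,D,D^2,\dots$. This is a nonzero differential operator with polynomial coefficients that commutes with permutations. It cannot annihilate all symmetric functions, because these are arbitrary near a point with distinct coordinates. The second claim follows by looking at lowest components.
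\end{proof}

\subsection{The generating function}
For $\operatorname{Im}\lambda>0$ we define
\begin{equation}\label{alpha}
v_1=(\lambda-D)^{-1}\phi,\qquad v_\ell=\kappa(\lambda-D)^{-1}\Bigl(\overline\phi\sum_{a=1}^{\ell-1}v_av_{\ell-a}\Bigr),\qquad \alpha_\ell(\lambda)=\int\overline\phi\,v_\ell\,dx,
\end{equation}
and $\alpha_0=0$. Thus $\alpha_\ell(\lambda)$ is an $\ell$-particle observable. Unfolding the recursion writes its kernel as a finite sum over trees that connect all $2\ell$ variables, with one resolvent kernel on each of the $2\ell-1$ edges. The kernel of $(i\tau-D)^{-1}$ is bounded by $e^{-\tau|x-y|}$. Consequently $\alpha_\ell(i\tau)$ has a kernel with
\begin{equation}\label{kerbd}
|K(x;x')|\le C_\ell\exp\bigl(-\tau\operatorname{diam}\{x_i,x_i':1\le i\le\ell\}\bigr).
\end{equation}

In frequency, $\alpha_\ell(\lambda)$ is the integral of $m_\ell(\lambda;\xi,\xi')\prod_i\widehat\phi(\xi_i)\overline{\widehat\phi(\xi_i')}$ over the hyperplane $\Sigma=\{\sum\xi_i=\sum\xi_i'\}$. The symbol $m_\ell$ is a constant multiple of the sum over trees of $\prod_e(\lambda-\omega_e)^{-1}$, where $e$ runs over the edges and each $\omega_e$ is a signed sum of frequencies. Let $\Lambda$ be the largest of the numbers $\la\xi_i\ra,\la\xi_i'\ra$, so that $|\omega_e|\le2\ell\Lambda$. For $|\lambda|>2\ell\Lambda$ we have
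\begin{equation}\label{laurent}
m_\ell(\lambda)=\sum_{n\ge2\ell-1}\lambda^{-n}m_{n,\ell},\qquad |m_{n,\ell}|\le C_\ell\, n^{2\ell}(2\ell\Lambda)^{n-2\ell+1}.
\end{equation}
Expanding \eqref{alpha} in powers of $\lambda^{-1}$ gives exactly the recursion \eqref{In}. Hence $m_{n,\ell}$ is a symbol of $I_{n,\ell}$.

\begin{lem}\label{lem:tele}
For $\ell\ge1$ and $\operatorname{Im}\lambda>0$, we have $L_0\alpha_\ell(\lambda)+L_1\alpha_{\ell-1}(\lambda)=0$.
\end{lem}

\begin{proof}
By density we may assume $\widehat\phi\in C_c^\infty$. The left side is holomorphic in $\lambda$. For large $|\lambda|$ it equals the convergent series $\sum_n\lambda^{-n}(L_0I_{n,\ell}+L_1I_{n,\ell-1})$, which vanishes because $LI_n=0$.
\end{proof}

\subsection{Extending the observables $I_n$}
Fix $n$. Solving a Vandermonde system, choose $c_1,\dots,c_n$ such that $\sum_{j=1}^nc_j(ij)^{-p}=\delta_{pn}$ for $1\le p\le n$. For $\tau\ge1$ put
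\[
E^\tau_{n,\ell}=\tau^n\sum_{j=1}^nc_j\,\alpha_\ell(ij\tau).
\]

\begin{prop}\label{prop:approx}
Let $s=(n-1)/2$ and $\ell\ge1$. The observables $E^\tau_{n,\ell}$ are represented by uniformly bounded operators $H^s_\ell\to H^{-s}_\ell$. As $\tau\to\infty$, these converge strongly to an operator representing $I_{n,\ell}$. If $\ell\ge2$, then $I_{n,\ell}$ is also bounded on $\frh^{(n-2)/2}$.
\end{prop}

\begin{proof}
By \eqref{laurent}, the symbol $M^\tau=\tau^n\sum_jc_jm_\ell(ij\tau)$ converges pointwise to $m_{n,\ell}$, which we read as zero if $n<2\ell-1$. Each $\omega_e$ is real, so $|M^\tau|\le C\tau^{n-2\ell+1}$. When $n\ge2\ell-1$ we use this bound for $\tau\le4\ell\Lambda$, and \eqref{laurent} for $\tau\ge4\ell\Lambda$. In all cases we obtain
\begin{equation}\label{Mbd}
|M^\tau|\le C\Lambda^{\max(n-2\ell+1,\,0)} .
\end{equation}
For $\ell=1$ the operator is a Fourier multiplier, and dominated convergence proves the claim. For $n=1$ and $\ell\ge2$, Schur's test and \eqref{kerbd} show that its norm on $L^2$ is $O(\tau^{1-\ell})$.

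Now let $n,\ell\ge2$, and put $\Xi=\prod_i\la\xi_i\ra\la\xi_i'\ra$. On $\Sigma$ the two largest frequencies are comparable, so $\Lambda^2\le C\Xi$. Thus \eqref{Mbd} gives $\Xi^{-s}|M^\tau|\le C\Xi^{-1/2}$. The operator with symbol $\Xi^{-s}M^\tau$ is a direct integral, over $\eta\in\R$, of integral operators on the planes $\{\sum\xi_i=\eta\}$. On each plane the kernel $\Xi^{-1/2}$ has Hilbert-Schmidt norm
\[
\bigl(\la\cdot\ra^{-1}\bigr)^{*\ell}(\eta)\le\|\la\cdot\ra^{-1}\|_{L^{\ell/(\ell-1)}}^\ell<\infty .
\]
This proves the uniform bound. Dominated convergence, first on each plane and then in $\eta$, proves strong convergence. For the last claim we may assume $n\ge3$. Then $\Xi^{-(n-2)/2}|m_{n,\ell}|\le C\Xi^{-1/2}$, and the same estimate applies.
\end{proof}

\begin{cor}\label{cor:sharp}
Every $F\in\C[I_1,\dots,I_n]$ is bounded on $\frh^{(n-1)/2}$. If $F$ involves $I_n$ and $0\le s<(n-1)/2$, then $F$ is unbounded on some $H^s$-bounded subset of $\cS$.
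\end{cor}

\begin{proof}
The first claim follows by taking tensor products. For the second we may assume $s>(n-2)/2$. By Lemma \ref{lem:indep}, there is $\phi\in\cS$ at which the leading coefficient of $F$, as a polynomial in $I_n$, is nonzero. For $0\neq g\in\cS$, the functions $\phi_N=\phi+N^{-s}e^{iNx}g$ are bounded in $H^s$ and tend to $\phi$ in $H^{(n-2)/2}$. Proposition \ref{prop:approx} gives $I_m(\phi_N)\to I_m(\phi)$ for $m<n$, and
\[
I_n(\phi_N)=N^{n-1-2s}\bigl(\|g\|_{L^2}^2+o(1)\bigr).
\]
Hence $|F(\phi_N)|\to\infty$.
\end{proof}

\section{Statement of the main results}\label{sec:main}

Unless stated otherwise, $\kappa$ has either sign. We begin with conservation.

\begin{thm}\label{thm:cons}
For each $F\in\C[I_1,\dots,I_n]$ there is $k_0$ with the following property. Let $\Gamma$ be a weak solution of the first $k_0$ equations on $[t_1,t_2]$, and suppose that $\gamma^{(k)}(t_1),\gamma^{(k)}(t_2)\in\frh_k^{(n-1)/2}$ for $k\le k_0$. Then
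\[
F[\Gamma(t_2)]=F[\Gamma(t_1)].
\]
For $F=I_n$ one can take $k_0=n+1$.
\end{thm}

\begin{rmk}
If $\Gamma(t_1)$ has the form \eqref{deF}, the common value is $\int F\,d\mu$. So the theorem contains the main theorem of \cite{MNPS}, and also the conservation of products proved there. It requires no positivity, no admissibility and no bound as $k\to\infty$. Between the two times it only requires regularity $\sigma>1/4$. Neither $(n-1)/2$ nor $1/4$ can be lowered, in the sense of Corollary \ref{cor:sharp} and Remark \ref{rmk:quarter}.
\end{rmk}

Our main theorem is the converse. It only assumes conservation along factorized solutions.

\begin{thm}\label{thm:class}
Let $J$ be an open interval. Let $F(t,\cdot)$, $t\in J$, be polynomials on $\cS$ of bounded degree, with kernels in $C^1(J;\cS')$. Then $F(t,\phi(t))$ is constant along every Schwartz solution of \eqref{NLS} if and only if
\[
F\in\C[G,I_1,I_2,\dots].
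\]
If in addition $F$ does not depend on $t$, then $F\in\C[I_1,I_2,\dots]$.
\end{thm}

Together, the two theorems lead to an exact answer at each regularity.

\begin{thm}\label{thm:iff}
Let $s>1/4$ and $n=\lfloor2s\rfloor+1$, and let $F$ be an observable that is bounded on $\frh^s$. Consider weak solutions with $\gamma^{(k)}(t)\in\frh_k^s$ for all $k$ and $t$.
\begin{enumerate}
\item[(a)] $F$ is conserved by all such solutions if and only if $F\in\C[I_1,\dots,I_n]$.
\item[(b)] $F$ is conserved by all such solutions that are admissible if and only if it coincides, on admissible sequences in $\prod_k\frh^s_k$, with an element of $\C[I_1,\dots,I_n]$.
\end{enumerate}
\end{thm}

Finally we allow infinitely many particles. Let $\frH^s$ be the space of sequences with $\|\gamma^{(k)}\|_{\frh_k^s}\le R^{2k}$ for some $R$. A \emph{bounded observable on $\frH^s$} is a series $F=\sum_kF_k$ such that the norms of the $F_k$ on $\frh_k^s$ satisfy $\|F_k\|^{1/k}\to0$. The function $F(\phi)$ is then Lipschitz on bounded subsets of $H^s$. We write $r_\phi$ for the reflection coefficient of $\phi$; see \S\ref{sec:inf}.

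\begin{thm}\label{thm:inf}
Let $s\ge0$, and let $F:\cS\to\C$ be constant along Schwartz solutions of \eqref{NLS}.
\begin{enumerate}
\item[(a)] Suppose that $\kappa=1$ and that $F$ is uniformly continuous for the $H^s$ norm on $H^s$-bounded sets. Then $F(\phi)=F(\psi)$ whenever $|r_\phi|=|r_\psi|$.
\item[(b)] Suppose that $\kappa=\pm1$ and that $F$ is a bounded observable on $\frH^s$. Then the Poisson brackets $\{F,I_n\}$ vanish on $\cS$ for all $n$.
\end{enumerate}
\end{thm}

\begin{rmk}
Some hypothesis is needed in (a), since $\int r_\phi(z)\overline{r_\phi(-z)}\,dz$ is conserved. We do not prove a focusing analogue of (a), which would have to account for solitons.
\end{rmk}

\section{Conservation laws for weak solutions}\label{sec:cons}

We first show that the observables $\alpha_\ell$ can be used as test functions in \eqref{weak}.

\begin{lem}\label{lem:test}
Let $H=\prod_j\alpha_{\ell_j}(i\tau_j)$ with $\tau_j\ge1$, and let $k=\sum_j\ell_j$. Then $H$ is bounded on $\frh^0$, and $L_0H$ and $L_1H$ are bounded on $\frh^\sigma$ for $\sigma>1/4$. If $\Gamma$ is a weak solution of the first $k$ equations and $\gamma^{(k)}(t_1),\gamma^{(k)}(t_2)\in\frh_k^0$, then
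\[
H[\Gamma(t_2)]-H[\Gamma(t_1)]=\int_{t_1}^{t_2}(LH)[\Gamma(t)]\,dt .
\]
\end{lem}

\begin{proof}
By \eqref{kerbd}, $H$ has a kernel with $|K|\le C\rho_1$, where the blocks in \eqref{rho} correspond to the factors. Lemma \ref{lem:B} gives the bounds for $H$ and $L_1H$. By the Leibniz rule and Lemma \ref{lem:tele}, $(L_0H)[\Gamma]$ is a finite sum of terms $(K',B_j^\pm\gamma^{(k)})$, where $K'$ obeys the same kind of bound with $k-1$ particles. So Lemma \ref{lem:B} also applies to $L_0H$.

Let $\varphi_\eps$ be the $2k$-fold tensor power of an even, nonnegative, compactly supported mollifier, and put $K_\eps=K*\varphi_\eps$. Every derivative of $K_\eps$ is $O_\eps(\rho_1)$. Inserting a cutoff and removing it by dominated convergence and Lemma \ref{lem:B}, we see that \eqref{weak} holds for $K_\eps$ at $t=t_2$.

Now let $\eps\to0$. We have $|K_\eps|\le C\rho_1$ uniformly, and $K_\eps\to K$ almost everywhere. This handles every term except the one with the Laplacian. For that term,
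\[
\bigl(i(\Delta_x-\Delta_{x'})K_\eps,\gamma\bigr)=(L_0H)[\gamma*\varphi_\eps],\qquad\gamma\in\frh_k^\sigma,
\]
because both sides are continuous on $\frh_k^\sigma$ and agree on Schwartz kernels. Convolution with $\varphi_\eps$ is a contraction on $\frh_k^\sigma$ and converges strongly to the identity. Dominated convergence in time completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
By linearity we may take $F=I_{n_1}\cdots I_{n_m}$ with all $n_a\le n$. Put $N=1+\sum_an_a$ and $k_0=mN$, and let
\[
F^\tau=\prod_{a=1}^m\Bigl(\sum_{\ell=1}^NE^\tau_{n_a,\ell}\Bigr).
\]
Tensor products preserve bounded strong convergence, and such convergence passes to the trace against a trace class operator. Hence Proposition \ref{prop:approx} gives $F^\tau[\Gamma(t)]\to F[\Gamma(t)]$ for $t=t_1,t_2$.

By Lemma \ref{lem:tele}, $L\sum_{\ell\le N}E^\tau_{n_a,\ell}=L_1E^\tau_{n_a,N}$. Therefore $(LF^\tau)[\Gamma]$ is a sum of a fixed number of terms
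\[
\tau^{N-1}\bigl(K,B_j^\pm\gamma^{(k+1)}\bigr),\qquad N\le k\le k_0,\qquad |K|\le C\rho_\tau .
\]
Lemmas \ref{lem:test} and \ref{lem:B} now yield
\[
\bigl|F^\tau[\Gamma(t_2)]-F^\tau[\Gamma(t_1)]\bigr|\le C\tau^{-1/2}\sum_{k\le k_0+1}\|\gamma^{(k)}\|_{L^1_t\frh_k^\sigma}.
\]
Letting $\tau\to\infty$ proves the theorem.
\end{proof}

\section{Classification of the conservation laws}\label{sec:class}

Throughout \S\S\ref{sub:supp}--\ref{sub:proof}, $F$ is a family of polynomials as in Theorem \ref{thm:class} that satisfies \eqref{cons}. Kernels are taken to be symmetric.

\subsection{The support of the kernels}\label{sub:supp}

\begin{lem}\label{lem:charge}
Let $U\subset\R$ be open, and let $H$ be a polynomial on $C_c^\infty(U)$ of bidegree $(a,b)$, with $a\ne b$. If $L_1H=0$, then $H=0$.
\end{lem}

\begin{proof}
We use induction on $a+b$, for all $U$ at once.

\emph{Step 1: the kernel is supported where all coordinates coincide.} This is trivial if $a+b=1$. In general, fix $z\in\R$, and let $u_-$ and $u_+$ be supported to the left and to the right of $z$. Split $H(u_-+u_+)$ into pieces according to the bidegrees in $u_-$ and $u_+$. Call a piece \emph{mixed} if it has positive degree in both. Since $X_1$ is local, $L_1$ acts as the sum $L_1^-+L_1^+$ of its actions on the two arguments. Each of these preserves both charges.

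Suppose that some mixed piece is nonzero. Its charges $c_-,c_+$ add up to $a-b$, so by symmetry we may assume $c_-\ne0$. Among the nonzero mixed pieces with these charges, let $H'$ have the least degree $j$ in $u_+$. The corresponding part of $L_1H=0$ is
\[
L_1^-H'+L_1^+H''=0,
\]
where $H''$ has degree $j-2$ in $u_+$. By minimality, $H''$ is zero or independent of $u_+$. So $L_1^-H'=0$. For fixed $u_+$, the induction hypothesis gives $H'=0$, a contradiction. Thus all mixed pieces vanish, for every $z$, and the claim follows.

\emph{Step 2: linearization at a constant.} Fix a compact set $Y\subset U$, and take $u_0\in C_c^\infty(U)$ equal to $1$ near $Y$. For smooth $v$ supported in $Y$, put
\[
\widetilde H(v)=H(u_0+v)-H(u_0).
\]
By Step 1 this does not depend on the choice of $u_0$. Let $\Psi_\theta(u)=e^{i\theta(|u|^2-1)}u$. Since $L_1H=0$, we have $H\circ\Psi_\theta=e^{-i(a-b)\theta}H$. The function $\Psi_\theta(u_0)$ again equals $1$ near $Y$, and so
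\[
\widetilde H\bigl(\Psi_\theta(1+v)-1\bigr)=e^{-i(a-b)\theta}\widetilde H(v).
\]
If $\widetilde H\ne0$, let $\widetilde H_j$ be its nonzero homogeneous part of least degree. Replacing $v$ by $\eps v$ and letting $\eps\to0$ gives
\[
\widetilde H_j(v+2i\theta\operatorname{Re}v)=e^{-i(a-b)\theta}\widetilde H_j(v),\qquad\theta\in\R.
\]
The left side is a polynomial in $\theta$, which forces $\widetilde H_j(v)=0$. Hence $\widetilde H=0$. The part of $\widetilde H(v)$ of degree $a+b$ is $H(v)$, and $Y$ was arbitrary.
\end{proof}

\begin{prop}\label{prop:supp}
The polynomial $F$ has charge zero, and the kernel of each $F_k$ is supported in $\bigcup_{\pi}\{x'=\pi x\}$, where $\pi$ runs over the permutations of the coordinates.
\end{prop}

\begin{proof}
Let $U$ be an open interval, $u\in C_c^\infty(U)$ and $v\in C_c^\infty(\R\setminus\overline U)$. By locality, $F(t,u+v)$ is annihilated by $\partial_t+L_0^u+L_1^u+L^v$, where the superscript indicates the argument acted on. So is its part of any given charge $c\ne0$ in $u$. Suppose that this part is nonzero, and let $H$ be its piece of highest degree in $u$. Only $L_1^u$ raises the degree in $u$, so $L_1^uH=0$. Lemma \ref{lem:charge}, applied for fixed $t$ and $v$, gives $H=0$, a contradiction.

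Taking $U=\R$ shows that $F$ has charge zero. Now let $(x,x')$ lie in the support of the kernel of $F_k$. By what we have proved, every interval whose endpoints avoid the coordinates contains as many $x_i$ as $x_i'$. Hence $x'$ is a permutation of $x$.
\end{proof}

\subsection{The lowest component}
Let $T=\partial_t-i\Delta$ and let $\Pi$ be the symmetrization of functions, in any number of space variables. Let $A_j=\Pi A_j\Pi$ be the operator representing $F_j$. Then $\partial_tF_j+L_0F_j$ is represented by $[T,A_j]$.

We need two standard facts. The first is Holmgren's theorem \cite[Theorem 8.6.8]{Ho}. The characteristic hyperplanes of $T$ are $\{t=\text{const}\}$, so it takes the following form.

\begin{lem}\label{lem:UC}
Let $\Omega$ be open and convex. If $u\in\mathcal D'(J\times\Omega)$ solves $Tu=0$ and vanishes on $J\times\Omega'$ for some nonempty open $\Omega'\subset\Omega$, then $u=0$.
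\end{lem}

The second is a version of the fact that Killing tensors of flat space are polynomial.

\begin{lem}\label{lem:killing}
Let $\Omega$ be open and connected. Let $P=\sum_\beta p_\beta(t,x)D_x^\beta$ be a locally finite sum with $p_\beta\in\mathcal D'(J\times\Omega)$, and assume $[T,P]=0$. Then $P$ has finite order and polynomial coefficients. Moreover, $P(t)$ is obtained from $P(0)$ by the substitution $x_j\mapsto x_j-2tD_j$.
\end{lem}

\begin{proof}
By connectedness it suffices to argue locally, where $P$ has some finite order $m$. We have $[\ad T,\ad x_j]=-2i\ad\partial_j$, and $\ad\partial_j$ commutes with $\ad T$ and with every $\ad x_l$. Since $(\ad T)P=0$, it follows that
\[
(\ad T)^{|\beta|}(\ad x)^\beta P=|\beta|!\,(-2i)^{|\beta|}(\ad\partial)^\beta P .
\]
The left side vanishes when $|\beta|=m+1$, so the coefficients are polynomials in $x$. Next, $\partial_tP=i[\Delta,P]$, and $\ad\Delta$ lowers the degree in $x$. Hence $P(t)=e^{it\ad\Delta}P(0)$ is a polynomial in $t$. The automorphism $e^{it\ad\Delta}$ fixes $D_j$ and sends $x_j$ to $x_j-2tD_j$.
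\end{proof}

Let $\cC_j=\{x_1>\dots>x_j\}$. By Proposition \ref{prop:supp}, the kernel of $A_j$ on $J\times\cC_j\times\cC_j$ is supported in $\{x=x'\}$. By \cite[Theorem 2.3.5]{Ho}, there is a locally finite differential operator $P_j$ with distribution coefficients such that
\begin{equation}\label{chamber}
A_jf=P_j\Pi f\quad\text{on }J\times\cC_j .
\end{equation}

From now on we assume that $F_j=0$ for $j<k$, where $k\ge1$, and we write $P=P_k$.

\begin{lem}\label{lem:low}
The operator $P$ has polynomial coefficients and commutes with $T$ and with permutations. Furthermore, $A_k=P\Pi$ on all of $\R^k$.
\end{lem}

\begin{proof}
The $k$-particle component of \eqref{cons} is $[T,A_k]=0$. So $[T,P]=0$ on $J\times\cC_k$, and by Lemma \ref{lem:killing}, $P$ extends polynomially to $\R\times\R^k$. Let $f$ be a Schwartz solution of $Tf=0$. Then $(A_k-P\Pi)f$ solves the same equation and vanishes on $J\times\cC_k$. By Lemma \ref{lem:UC} it vanishes everywhere, which proves $A_k=P\Pi$. Finally, $\pi A_k=A_k$ shows that $\pi P\pi^{-1}$ and $P$ agree on symmetric functions. Hence they are equal.
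\end{proof}

\subsection{The obstruction from a two-particle collision}
The next equation of \eqref{cons} rules out most of the operators allowed by Lemma \ref{lem:low}.

\begin{prop}\label{prop:low}
The component $F_k$ is a homogeneous polynomial of degree $k$, with constant coefficients, in $G,I_{1,1},I_{2,1},\dots$.
\end{prop}

\begin{proof}
\emph{Step 1: the equation near a wall.} We have
\[
L_1F_k=-2i\kappa\Bigl\la\phi^{\otimes k},\Bigl[P,\sum_{j=1}^k|\phi(x_j)|^2\Bigr]\phi^{\otimes k}\Bigr\ra .
\]
On $\R^{k+1}$, let $P^{(a)}$ denote $P$ acting on all variables except $x_a$. After symmetrization, the $(k+1)$-particle component of \eqref{cons} becomes
\begin{equation}\label{next}
[T,A_{k+1}]=\frac{2i\kappa}{k+1}\sum_{a<b}\bigl[P^{(a)}+P^{(b)},\delta(x_a-x_b)\bigr]\Pi .
\end{equation}
The right side vanishes on $\cC_{k+1}$. So by Lemma \ref{lem:killing}, the operator $Q=P_{k+1}$ of \eqref{chamber} has polynomial coefficients and commutes with $T$.

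We use the orthonormal coordinates
\[
y=(x_1-x_2)/\sqrt2,\qquad z=\bigl((x_1+x_2)/\sqrt2,x_3,\dots,x_{k+1}\bigr),
\]
and parity will always refer to $y$. The operator $\cP=P^{(1)}+P^{(2)}$ preserves parity and commutes with $T$. Let $\Omega$ be a ball centered at a point with $x_1=x_2>x_3>\dots>x_{k+1}$, whose closure meets no other hyperplane $\{x_a=x_b\}$.

For $\zeta\in\R^k$ and $\eta\ne0$, set
\[
h=e^{i\zeta\cdot z-i(|\zeta|^2+\eta^2)t}\sin(\eta y),\qquad f=\partial_yh,\qquad g=\int_0^y\cP f\,dy' .
\]
Then $f$ is even, $h$ and $g$ are odd, and $Th=Tf=0$. Also $Tg=-i\partial_y(\cP f)|_{y=0}=0$. Choose a smooth symmetric function $\widetilde f$ that equals $f$ near $J\times\overline\Omega$. By Proposition \ref{prop:supp}, the distribution $u=A_{k+1}\widetilde f$ is well defined, and $A_{k+1}T\widetilde f=0$ on $J\times\Omega$. So on $J\times\Omega$, \eqref{chamber} and \eqref{next} give
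\[
u\text{ is even},\qquad u=Qf\ \text{ for }y>0,\qquad Tu=-2ic\,[\cP,\delta(y)]f,
\]
with a constant $c\ne0$ that does not depend on $\zeta$ or $\eta$.

\emph{Step 2: crossing the wall.} If $v$ is smooth and odd and $Tv=0$, then $T(\sgn(y)v)=-2i\delta(y)\partial_yv$. Therefore
\[
u_1=u-c\bigl(\cP(\sgn(y)h)-\sgn(y)g\bigr)
\]
is an even solution of $Tu_1=0$ on $J\times\Omega$. For $y>0$ it coincides with
\[
u_2=Qf-c(\cP h-g),
\]
which is an analytic solution of $Tu_2=0$ on the whole space. By Lemma \ref{lem:UC}, $u_1=u_2$ on $J\times\Omega$. Hence $u_2$ is even.

Let $Q_{\rm o}$ be the part of $Q$ that reverses parity. The odd part of $u_2$ vanishes, so $Q_{\rm o}f=c(\cP h-g)$. Differentiating in $y$ gives $\partial_yQ_{\rm o}\partial_yh=c[\partial_y,\cP]h$. The functions $e^{\pm i\eta y}$ are linearly independent over the polynomials, and $\zeta,\eta$ are arbitrary. We conclude that
\begin{equation}\label{obstr}
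c\,[\partial_y,\cP]=\partial_y\,Q_{\rm o}\,\partial_y .
\end{equation}

\emph{Step 3: symbols.} Identity \eqref{obstr} is polynomial in $t$, so we may set $t=0$. Let $p(x_1,\xi_1)$ be the symbol of $P(0)$, with coefficients written on the left and the variables of the other particles suppressed. Put $p'=\partial_{x_1}p$ and $\mathsf E=D_{x_1}-D_{x_2}$. Then \eqref{obstr} says that, for some polynomial $b$,
\[
p'(x_1,\xi_1)-p'(x_2,\xi_2)=(\xi_1-\xi_2)(\xi_1-\xi_2+\mathsf E)\,b .
\]
Setting $\xi_1=\xi_2$ shows that $p'(x_1,\xi_1)$ does not depend on $x_1$. Applying $\mathsf E$ then gives $(\xi_1-\xi_2+\mathsf E)\mathsf Eb=0$. Since $\mathsf E$ lowers the degree in $x$, this forces $\mathsf Eb=0$. So the left side is divisible by $(\xi_1-\xi_2)^2$, and $p'(x_1,\xi_1)$ does not depend on $\xi_1$ either.

Thus in each monomial of $p$, the first particle appears only through a factor $x_1$ or a factor $\xi_1^j$, $j\ge0$. By symmetry the same holds for every particle. So $P(0)$ is a symmetric tensor in $x,1,D,D^2,\dots$. By Lemma \ref{lem:killing}, $P(t)$ is the same tensor in $x-2tD,1,D,D^2,\dots$, which is the claim.
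\end{proof}

\subsection{The proof of Theorem \ref{thm:class}}\label{sub:proof}

\begin{proof}
Every element of $\C[G,I_1,I_2,\dots]$ is conserved. Conversely, let $F$ satisfy \eqref{cons}. It has charge zero, and $F_0$ is a constant, which we subtract. By Proposition \ref{prop:low}, the lowest component of $F$ has the form $\sfq(G,I_{1,1},I_{2,1},\dots)$. Then
\begin{equation}\label{subtract}
F-\sfq(G,I_1,I_2,\dots)
\end{equation}
is conserved, and its lowest component has more particles. The subtraction may also raise the highest particle number, so we must show that the iteration ends.

Suppose that $F$ involves at most $N$ particles. After at most $N$ steps we have found a polynomial $\sfp$ such that $F$ is the sum of the components of $\sfp(G,I_1,I_2,\dots)$ with at most $N$ particles. In particular, $F$ is a polynomial in $t$.

Say that $H$ has \emph{weight} $m$ if $H(\lambda^{-2}t,\lambda\phi(\lambda\,\cdot))=\lambda^mH(t,\phi)$ for $\lambda>0$. Then $G$ has weight $0$ and each $I_{n,\ell}$ has weight $n$. Define the derivation $\mathsf NH=\frac{d}{da}H(t,\phi(\cdot-a))|_{a=0}$. It satisfies $\mathsf NG=I_{1,1}=I_1$ and $\mathsf NI_{n,\ell}=0$. Let $m$ be the largest weight of a monomial of $\sfp$, and let $d$ be the degree of $\sfp$ in $G$. Let $\mathcal V$ consist of the observables that are annihilated by $\mathsf N^{d+1}$ and are sums of terms of weights $0,\dots,m$. This space is closed under taking $k$-particle components, so $F\in\mathcal V$.

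Suppose that $\sfq(G,I_{1,1},\dots)\in\mathcal V$. By Lemma \ref{lem:indep}, every monomial of $\sfq$ has weight at most $m$ and degree at most $d$ in $G$. It follows that $\deg\sfq\le m+d$ and that $\sfq(G,I_1,\dots)\in\mathcal V$. So the iteration \eqref{subtract} stays in $\mathcal V$, and the lowest component of a nonzero remainder never has more than $m+d$ particles. After finitely many steps the remainder is zero.

Finally, $\partial_t$ acts on $\C[G,I_1,I_2,\dots]$ as $-2I_2\,\partial/\partial G$. By Lemma \ref{lem:indep}, a time-independent element does not involve $G$.
\end{proof}

\subsection{Further consequences}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Both ``if'' statements follow from Theorem \ref{thm:cons}. The converse in (a) follows from Theorem \ref{thm:class} and Corollary \ref{cor:sharp}.

For the converse in (b), we only know that $LF(\phi)=0$ when $I_1(\phi)=1$. We remove this constraint by sending the missing mass to infinity. Take $g\in C_c^\infty((1,2))$ with $\|g\|_{L^2}=1$, and put $g_R=R^{-1/2}g(\cdot/R)$ for $R\in\mathbb N$. These functions are bounded in $H^s$, and $\|X(zg_R)\|_{H^s}\to0$ for each $z\in\C$. Along a fixed free ultrafilter, define
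\[
\Phi(u,z)=\lim_RF(u+zg_R).
\]
The multilinear forms involved are uniformly bounded. So $\Phi$ is a continuous polynomial on $H^s\times\C$, and the limit commutes with differentiation in $u$.

Let $u\in C_c^\infty$ and $I_1(u)+|z|^2=1$. For large $R$ the supports of $u$ and $g_R$ are disjoint. Then $u+zg_R$ has mass one, and $X(u+zg_R)=X(u)+X(zg_R)$. Passing to the limit in $LF(u+zg_R)=0$, we find that the derivative of $\Phi(\cdot,z)$ at $u$ in the direction $X(u)$ vanishes.

The average of $\Phi$ over $\arg z$ is a polynomial $\Phi_0(u,|z|^2)$. Put $\widetilde F(u)=\Phi_0(u,1-I_1(u))$. Since $LI_1=0$, we have $L\widetilde F(u)=0$ for all $u\in C_c^\infty$ with $I_1(u)\le1$. As $L\widetilde F$ is a polynomial, it vanishes identically. Moreover $\widetilde F$ is bounded on bounded subsets of $H^s$. By Theorem \ref{thm:class} and Corollary \ref{cor:sharp}, $\widetilde F\in\C[I_1,\dots,I_n]$. Finally, $\Phi(u,0)=F(u)$, so $\widetilde F=F$ on $\{I_1=1\}$. By \eqref{deF}, the two observables agree on admissible sequences.
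\end{proof}

We can also count the conservation laws.

\begin{cor}
The time-independent conserved observables of at most $N$ particles have as a basis the monomials $I_{n_1}\cdots I_{n_m}$ with $\sum_a\lceil n_a/2\rceil\le N$. The dimension of this space is the coefficient of $q^N$ in $(1-q)^{-1}\prod_{\ell\ge1}(1-q^\ell)^{-2}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:class}, it suffices to show that the highest components $I_{2\ell-1,\ell}$ and $I_{2\ell,\ell}$, $\ell\le M$, are algebraically independent for every $M$. Let $\psi$ be real. Multiplication by $e^{i\xi x}$ shifts each $\omega_e$ by $\xi$. So the values of these components at $e^{i\xi x}\psi$ are $b_\ell\int\psi^{2\ell}$ and $(2\ell-1)b_\ell\,\xi\int\psi^{2\ell}$, where $b_\ell$ is $\kappa^{\ell-1}$ times the number of trees. Now evaluate them at a sum $\sum_{j\le M}\sqrt{a_j}\,e^{i\xi_jx}\psi(x-j)$ of bumps with disjoint supports. We obtain nonzero multiples of $\sum_ja_j^\ell$ and $\sum_ja_j^\ell\xi_j$. Their Jacobian with respect to $(a,\xi)$ is nonzero when the $a_j>0$ are distinct.
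\end{proof}

\section{Observables of infinitely many particles}\label{sec:inf}

Let $\kappa=1$. We use three known facts, in the normalization of Deift-Zhou \cite{DZ}.
\begin{enumerate}
\item[(i)] The map $\phi\mapsto r_\phi$ is a bijection from $\cS$ onto $\{r\in\cS:\|r\|_\infty<1\}$, and its inverse is continuous for the norm $\|f\|_{H^1}+\|xf\|_{L^2}$. The NLS flow multiplies $r(z)$ by $e^{-itz^2}$. See \cite{BC,Zh} and \cite[\S1]{DZ}.
\item[(ii)] With $\nu=-\frac1{2\pi}\log(1-|r|^2)$, one has $I_n=\int z^{n-1}\nu(z)\,dz$. The Hamiltonian flow of each $I_n$ preserves $\cS$ and $|r|$. See \cite{FT}.
\item[(iii)] The solution $u[r]$ whose initial datum has reflection coefficient $r$ satisfies, as $t\to\infty$ and uniformly in $x$,
\[
u[r](t,x)=u^\infty[r](t,x)+o(t^{-1/2}),\qquad u^\infty[r]=t^{-1/2}e^{ix^2/4t}\bigl(\beta[r]\,e^{-i\nu\log2t}\bigr)(x/2t).
\]
Here $|\beta[r]|^2=\nu/2$ and, with $\Gamma$ denoting Euler's function,
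\[
\arg\beta[r](z)=\arg r(z)-2\int_{-\infty}^z\log(z-z')\,d\nu(z')+\frac\pi4+\arg\Gamma(i\nu(z)).
\]
See \cite[Theorem 1.10 of the arXiv version]{DZ}.
\end{enumerate}

By (iii), $u[r]-u^\infty[r]\to0$ in $L^2(|x|\le Rt)$ for each $R$. Both functions have mass $\int\nu$, and the mass of $u^\infty[r]$ in $|x|>Rt$ is uniformly small for large $R$. Hence
\begin{equation}\label{L2as}
\|u[r](t)-u^\infty[r](t)\|_{L^2}\to0 .
\end{equation}
Also, the Gagliardo-Nirenberg inequality gives $|I_{2m+1,\ell}|\le C(I_1)\|\phi\|_{H^m}^{2-(\ell-1)/m}$ for $2\le\ell\le m+1$. So a set on which each $I_n$ is bounded is bounded in each $H^m$.

\begin{proof}[Proof of Theorem \ref{thm:inf}]
(a) We write $\mathcal F(r_\phi)=F(\phi)$. Fix $r$ and a real function $\theta\in C_c^\infty(\{r\ne0\})$. We first show that
\begin{equation}\label{phase}
\mathcal F(e^{i\theta}r)=\mathcal F(r).
\end{equation}
For $\eps$ in a small interval $[0,\eps_0]$, let $r_\eps$ have the same argument as $r$, and the modulus determined by $\nu_\eps=\nu+\eps\theta$. Put $\widetilde r_\eps=e^{i\theta}r_\eps$. These are continuous curves in $\cS$. By dominated convergence $\beta[r_\eps]$ is a continuous curve in $L^2$, and $\beta[\widetilde r_\eps]=e^{i\theta}\beta[r_\eps]$.

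Let $\mathcal B$ be the set of $\phi\in\cS$ with $|r_\phi|=|r_\eps|$ for some $\eps\in[0,\eps_0]$. It is invariant under the flow, and by (ii) it is bounded in $H^{s+1}$. By interpolation, $F$ has a modulus of continuity $\omega$ on $\mathcal B$ for the $L^2$ distance. In particular, $\mathcal F(r_\eps)$ and $\mathcal F(\widetilde r_\eps)$ are continuous in $\eps$.

Let $0<\delta<\eps_0$. The sets
\[
\bigl\{\eps\in[0,\delta]:\ \|u[\widetilde r_\eps](t)-u^\infty[\widetilde r_\eps](t)\|_{L^2}\le\delta\ \text{ for all }t\ge M\bigr\},\qquad M\in\mathbb N,
\]
are closed by (i), and they cover $[0,\delta]$ by \eqref{L2as}. By Baire's theorem, one of them contains a neighborhood of some $\eps\in(0,\delta)$. Put $\eps(t)=\eps+1/\log2t$. The resulting change in the logarithmic phase cancels the factor $e^{i\theta}$ exactly, so
\[
\bigl\|u^\infty[\widetilde r_{\eps(t)}](t)-u^\infty[r_\eps](t)\bigr\|_{L^2}=\sqrt2\,\bigl\|\beta[r_{\eps(t)}]-\beta[r_\eps]\bigr\|_{L^2}\to0 .
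\]
Thus $\|u[\widetilde r_{\eps(t)}](t)-u[r_\eps](t)\|_{L^2}\le2\delta$ for large $t$. Since $F$ is conserved, $|\mathcal F(\widetilde r_{\eps(t)})-\mathcal F(r_\eps)|\le\omega(2\delta)$. Letting $t\to\infty$ and then $\delta\to0$ proves \eqref{phase}.

Now let $|r'|=|r|$. Choose real $\theta_j\in C_c^\infty(\{r\ne0\})$ such that $e^{i\theta_j}r\to r'$ almost everywhere. By \eqref{L2as},
\[
\lim_{t\to\infty}\|u[e^{i\theta_j}r](t)-u[r'](t)\|_{L^2}=\sqrt2\,\|\beta[e^{i\theta_j}r]-\beta[r']\|_{L^2},
\]
and the right side tends to $0$ as $j\to\infty$. All these solutions stay in $\mathcal B$. So conservation and \eqref{phase} give $\mathcal F(r')=\lim_j\mathcal F(e^{i\theta_j}r)=\mathcal F(r)$.

(b) For $\kappa=1$, part (a) and (ii) show that $F$ is constant along the flow of $I_n$, that is, $\{F,I_n\}=0$. For either sign, conservation is equivalent to the identities $L_0F_k+L_1F_{k-1}=0$. So if $F$ is conserved for $\kappa=-1$, then $\sum_k(-1)^kF_k$ is conserved for $\kappa=1$. Changing the sign of $\kappa$ multiplies $I_{n,\ell}$ by $(-1)^{\ell-1}$. Each homogeneous component $\sum_{k+\ell=m}\{F_k,I_{n,\ell}\}$ of the bracket is therefore only multiplied by a sign, and the focusing case follows from the defocusing one.
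\end{proof}

\end{document}
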